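\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\half}{\tfrac12}
\newcommand{\no}{\noindent}

\begin{document}

\title[Error bounds and fluctuations for Potts interfaces]{Optimal error bounds and fluctuations for the interfaces of a two dimensional Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-state Potts model on $\Z^2$ at zero temperature, started from a monotone interface which meets a vertical one at a triple point. Valle proved a law of large numbers for this model under assumptions of smoothness, independence and stochastic domination. We remove these assumptions and find the size of the error. Uniformly over all initial interfaces, a deviation $r\le\sqrt T$ from the hydrodynamic solution before time $T$ has probability at most $Ce^{-cr^3/T}$, and this is sharp up to the constants. The largest expected error is therefore of exact order $T^{1/3}$. For a fixed macroscopic profile with finite slope at the triple point, we prove a non-equilibrium central limit theorem, on the scale $T^{1/4}$, for the triple point and for the interface.
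\end{abstract}

\maketitle

\section{Introduction}

Under zero temperature Glauber dynamics the boundaries between the phases of a Potts model are expected to move by curvature on the diffusive scale. For Ising droplets this was proved by Lacoin, Simenhaus and Toninelli \cite{lst}. Three phases can meet at a point, and Valle \cite{valle} obtained the limit in a geometry with one such point. Here we determine how far the random interface of his model is from its limit.

We recall the model. Spins take the values $-1,0,1$ on $\Z^2$. Neighbouring spins $j\ne j'$ have energy $\iota(j)+\iota(j')$, where $\iota(-1)>\iota(0)=\iota(1)>0$. Every change of one spin which does not raise the energy occurs at rate $1/2$. Given a non-decreasing $f:\Z\to\Z$, put spin $1$ at $(x_1,x_2)$ if $x_2>f(x_1)$. At the other sites put $0$ if $x_1\le0$ and $-1$ if $x_1>0$. These configurations are preserved by the dynamics \cite[Section 1]{valle}. Each height $f(x)$ goes up, and goes down, by one at rate $1/2$ whenever $f$ remains non-decreasing, except that $f(0)$ never goes up.

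To allow flat and vertical pieces we change coordinates. Let $\mathcal P$ be the set of non-decreasing $1$-Lipschitz maps of $\R$ onto $\R$. The completed graph of a non-decreasing function $\R\to\R$ is the curve
$$
z\longmapsto(-h(z),\,h(z)-z)
$$
for exactly one $h\in\mathcal P$. Draw the site $(x_1,x_2)$ as the square $[x_1-1,x_1]\times[x_2-1,x_2]$, and let $H_t\in\mathcal P$ describe the boundary of phase $1$ at time $t$. The triple point is $(0,-X_t)$, where
$$
X_t=-f_t(0)=\max\{z:H_t(z)=0\}.
$$

Let $p_t$ be the centered Gaussian density of variance $t$, and $P_t$ its semigroup. A \emph{solution} with initial profile $h_0\in\mathcal P$ is a continuous function $h$ on $\R_+\times\R$ such that $h(t,\cdot)\in\mathcal P$, the curve $\gamma_t=\max\{z:h(t,z)=0\}$ is continuous and non-decreasing, and
\begin{align}
h(t,z)&=P_th_0(z)-\half\int_0^tp_{t-s}(z-\gamma_s)\,b_s\,ds,\label{eq:h}\\
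h^+(t,z)&=P_th_0^+(z)-\half\int_0^tp_{t-s}(z-\gamma_s)\,ds\label{eq:hplus}
\end{align}
for some measurable $b:\R_+\to[0,1]$. Here $h^+=\max(h,0)$. So $h$ solves the heat equation off $\gamma$, and (\ref{eq:hplus}) is a weak form of $\partial_zh(t,\gamma_t+)=1$. For the graph $u\mapsto\lambda(t,u)$ of the curve these two conditions read as in \cite{valle}: $\partial_t\lambda=\half\partial_u\Phi(\partial_u\lambda)$ for $u\ne0$, with $\Phi(x)=x/(1+x)$, and $\partial_u\lambda(t,0-)=0$.

Given a sequence of possibly random initial interfaces, put
$$
h^N(t,z)=N^{-1}H_{N^2t}(Nz),\qquad X^N_t=N^{-1}X_{N^2t},\qquad h_0^N=h^N(0,\cdot).
$$

\begin{theorem}\label{th:lln}
Every $h_0\in\mathcal P$ is the initial profile of a unique solution $h$. If $h^N_0\to h_0$ locally uniformly in probability, then $h^N\to h$ locally uniformly on $\R_+\times\R$ and $X^N\to\gamma$ locally uniformly on $(0,\infty)$, in probability.
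\end{theorem}

Condition (P4) of \cite{valle} implies the hypothesis. Thus the conditions (P1)--(P3) of that paper, and the smoothness and bounded slope of its profile, are not needed. Our main result is the following.

\begin{theorem}\label{th:rate}
For an initial interface $f$ with $f(0)=0$, let $h$ be the solution with $h_0=H_0$ and let
$$
\mathcal E_T=\sup_{t\le T,\ |z|\le T}|H_t(z)-h(t,z)|.
$$
There are universal constants $c,C>0$ such that, for all $T\ge1$:
\begin{itemize}
\item[(a)] For every $f$ and $0<r\le\sqrt T$, with probability at least $1-Ce^{-cr^3/T}$,
$$
\mathcal E_T\le r\qquad\text{and}\qquad
\gamma_{(t-r^2)^+}-r\le X_t\le\gamma_{t+r^2}+r\quad\text{for all }t\le T.
$$
\item[(b)] If $T^{1/3}\le r\le c\sqrt T$, there is an $f$ for which $\PP_f[\mathcal E_T>r]\ge ce^{-Cr^3/T}$.
\item[(c)] If $T\ge C$, then $cT^{1/3}\le\sup_f\EE_f[\mathcal E_T]\le CT^{1/3}$.
\end{itemize}
\end{theorem}

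The exponent comes from $k$ columns next to a long vertical piece of the interface. They descend together at speed $1/(2k)$, with fluctuations $\sqrt{T/k}$. The resulting error $\min(k,\sqrt{T/k})$ is largest for $k=T^{1/3}$.

For a fixed profile which is not vertical at the triple point the error is smaller, and we identify it. Assume that
\begin{itemize}
\item[(F1)] $X^N_0=0$, $h_0(0)=0$ and $\liminf_{z\downarrow0}h_0(z)/z>0$;
\item[(F2)] $\zeta^N=\sqrt N(h_0^N-h_0)$ converges in law to some $\zeta$, in the space of continuous functions which are $o(e^{|z|})$, with norm $\sup_ze^{-|z|}|\zeta(z)|$.
\end{itemize}
Let $\rho=\partial_zh$, and let $\mathbb W$ be a space-time white noise independent of $\zeta$. Define
\begin{align*}
\Xi(t,z)&=P_t\zeta(z)+\int_0^t\!\!\int_\R p_{t-s}(z-y)\sqrt{\rho(1-\rho)}(s,y)\,\mathbb W(ds,dy),\\
\widetilde\Xi(t,z)&=P_t(\zeta\1_{\R_+})(z)+\int_0^t\!\!\int_{\gamma_s}^\infty p_{t-s}(z-y)\sqrt{\rho(1-\rho)}(s,y)\,\mathbb W(ds,dy).
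\end{align*}

\begin{theorem}\label{th:clt}
Assume (F1) and (F2). The limits $\rho_\pm(t)=\rho(t,\gamma_t\pm)$ exist for $t>0$, and the equation
\begin{equation}\label{eq:Y}
Y_t=-2\,\widetilde\Xi(t,\gamma_t)+\int_0^tK(t,s)Y_s\,ds,\qquad K(t,s)=-p'_{t-s}(\gamma_t-\gamma_s),
\end{equation}
has a unique continuous solution with $Y_0=0$. The pair $\sqrt N(X^N-\gamma,\,h^N-h)$ converges in law to $(Y,\mathcal U)$, uniformly on compact subsets of $\R_+$ and of $\{t>0,\ z\ne\gamma_t\}$ respectively. For $\pm(z-\gamma_t)>0$,
\begin{equation}\label{eq:U}
\mathcal U(t,z)=\Xi(t,z)-\bE\big[\Xi(t-\tau,\gamma_{t-\tau})+\rho_\pm(t-\tau)Y_{t-\tau}\,;\ \tau<t\big],
\end{equation}
where $\bE$ averages over a Brownian motion $B$ and $\tau=\inf\{u\le t:z+B_u=\gamma_{t-u}\}$.
\end{theorem}

So $\mathcal U$ solves a stochastic heat equation on each side of $\gamma$, with boundary values $-\rho_\pm Y$. The limit is Gaussian when $\zeta$ is.

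The process $X$ is a totally asymmetric tracer in the symmetric exclusion process. Its law of large numbers is due to Landim, Olla and Volchan \cite{lov}. Central limit theorems were obtained for a driven tracer in equilibrium by Landim and Volchan \cite{lv}, for Atlas models in equilibrium in \cite{dt,hjv}, and for an unbiased tracer out of equilibrium by Jara and Landim \cite{jl}. Dandekar and Mallick \cite{dm} computed the fluctuations of the driven tracer at high density by macroscopic fluctuation theory. Equation (\ref{eq:hplus}) also governs the Atlas model \cite{cdss}, and Atar and Budhiraja \cite{ab} derived it there for general initial data.

The closest result to Theorem \ref{th:clt} is due to Blore, Flynn and Hambly \cite{bfh}. They consider Brownian particles absorbed by a moving barrier, with Poisson initial data and a weak feedback condition. They prove central limit theorems for the empirical measure and for the barrier, whose limit also solves a Volterra equation. In our model the particles interact by exclusion and there is a second phase behind the front. We know of no earlier bound of the type of Theorem \ref{th:rate}.

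Our proofs do not use entropy. They start from the fact that the primitive of $H^+$ solves a discrete parabolic obstacle problem, exactly up to a martingale. In the continuum this is the transformation of Baiocchi and Duvaut for the Stefan problem, see \cite{friedman}.

\begin{remark}
Let the increments of $f$ be i.i.d.\ geometric, so that the tracer starts in a Bernoulli environment. Then $h_0$ is linear, $\zeta$ is a two-sided Brownian motion, and $\gamma_t=\gamma_1\sqrt t$ by scaling. Hence $t^{-1/4}(X_t-\gamma_1\sqrt t)$ converges to a centered normal law. Its variance is positive, since otherwise $Y\equiv0$ by scaling, contradicting (\ref{eq:Y}).
\end{remark}

\begin{remark}
Like \cite{valle}, we treat only monotone interfaces with a vertical third branch. Partially asymmetric tracers do not arise in this model and are not covered.
\end{remark}

Section \ref{sec:hydro} describes the exclusion process and proves Theorem \ref{th:lln}. Theorem \ref{th:rate} is proved in Section \ref{sec:rate}, and Theorem \ref{th:clt} in Section \ref{sec:clt}. In Sections \ref{sec:hydro} and \ref{sec:rate} all constants are universal.

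\section{Hydrodynamics of the exclusion process}\label{sec:hydro}

We first describe the system and its noise, then the solutions of the equation, and finally the limit.

\subsection{The system}

For $z\in\Z$ let $\xi(z)=H(z+1)-H(z)\in\{0,1\}$. The occupied sites are $x_i=i-f(-i)$, and $H(x_i)=i$. They perform the symmetric exclusion process, except that $x_0=X$ never jumps to the left. Write $\Delta g(z)=g(z+1)+g(z-1)-2g(z)$. Each $z\in\Z$ has a Poisson clock of rate $1/2$. When it rings, $H(z)$ becomes $H(z)+\Delta H(z)$, unless $z=X$. So $H(z)$ jumps at rate
$$
j(z)=\half(\xi(z)-\xi(z-1))^2\,\1\{z\ne X\}.
$$
With $\beta=1-\xi(X-1)$, the generator satisfies
\begin{equation}\label{eq:gen}
\cL H(z)=\half\Delta H(z)-\half\beta\,\1\{z=X\},\qquad
\cL H^+(z)=\half\Delta H^+(z)-\half\1\{z=X\}.
\end{equation}
The martingale parts $m_t(z)$ of the $H_t(z)$ have no common jumps. The martingale part of $H^+_t(z)$ is $\tilde m_t(z)=\int_0^t\1\{z>X_{s-}\}\,dm_s(z)$.

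Let $a(x)$ be $0$, $1/2$ or $1$ according as $x<0$, $x=0$ or $x>0$. For $z\in\Z$ put
$$
V(z)=\int_{-\infty}^zH^+(y)\,dy=\sum_{y\in\Z}a(z-y)H^+(y).
$$
Then $V(z)=0$ exactly when $z\le X$, and $H^+(z)^2\le2V(z)$. Moreover
\begin{equation}\label{eq:genV}
\cL V(z)=\half\Delta V(z)-\half a(z-X),\qquad j(z)\1\{z>X\}\le\Delta V(z).
\end{equation}
The jumps of $V(z)$ have size at most one. Their total rate is at most $H^+(z)$, because $\xi$ changes value at most $2H^+(z)$ times between $X$ and $z$.

\subsection{The noise}

Let $S$ be the random walk with generator $\half\Delta$, with kernel $q_t$ and semigroup $Q_t$. Put
$$
M_t(z)=\int_0^t\sum_yq_{t-s}(z-y)\,dm_s(y),
$$
and define $\widetilde M$ in the same way from $\tilde m$. By (\ref{eq:gen}),
\begin{equation}\label{eq:duh}
H_t(z)=Q_tH_0(z)-\half\int_0^tq_{t-s}(z-X_s)\beta_s\,ds+M_t(z).
\end{equation}
The same formula holds for $H^+$, with $1$ and $\widetilde M$ in place of $\beta$ and $M$.

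Fourier inversion gives $|q_u(\lfloor z\rfloor)-p_u(z)|\le C\min(u^{-1/2},u^{-1})$. For a $1$-Lipschitz $g$ we have $|Q_tg-P_tg|\le C$, because $|(\Delta-\partial_z^2)P_sg|\le C\min(s^{-1/2},s^{-3/2})$. So, for real $z$,
\begin{equation}\label{eq:duhc}
H_t(z)=P_tH_0(z)-\half\int_0^tp_{t-s}(z-X_s)\beta_s\,ds+M_t(\lfloor z\rfloor)+O(\log(2+t)),
\end{equation}
and likewise for $H^+$.

We use Freedman's inequality \cite[Appendix B]{sw}: a martingale $Z$ with $Z_0=0$ and jumps bounded by one satisfies
\begin{equation}\label{eq:freed}
\PP\big[|Z_t|\ge x,\ \langle Z\rangle_t\le\sigma^2\big]\le2\exp\{-x^2/(2\sigma^2+2x)\}.
\end{equation}

\begin{lemma}\label{lem:noise}
For any initial condition, $T\ge1$ and $x>0$,
$$
\PP\Big[\sup_{t\le T,\,|z|\le2T}|M_t(z)|\ge x\Big]\le CT^2e^{-cx^2/(\sqrt T+x)}.
$$
The fields $N^{-1/2}M_{N^2t}(\lfloor Nz\rfloor)$ are tight for locally uniform convergence, with continuous limit points. The same holds for $\widetilde M$.
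\end{lemma}

\no\textbf{Proof:} Let $d=|t-t'|^{1/2}+|z-z'|$, and set $q_u=0$ for $u<0$. The difference $M_t(z)-M_{t'}(z')$ is the final value of a martingale with jumps bounded by one. By Plancherel's identity its bracket is at most
$$
\int_0^\infty\sum_y\big(q_{t-s}(z-y)-q_{t'-s}(z'-y)\big)^2ds\le Cd.
$$
By (\ref{eq:freed}), the difference exceeds $x$ in absolute value with probability at most $2e^{-cx^2/(d+x)}$. At integer times both assertions follow, by a union bound and by Kolmogorov's criterion. Since $\int_0^\infty\|\Delta q_u\|_\infty du<\infty$, (\ref{eq:duh}) shows that $|\partial_t(H-M)|\le C$. Hence, between consecutive integer times, $M(z)$ oscillates by at most $C$ plus the number of rings at $z$. That number has an exponential tail. The argument for $\widetilde M$ is identical. $\square$

\medskip
We also use the following \emph{maximum principle} on $[0,T]\times\Z$. Let $U$ be absolutely continuous in $t$, of at most exponential growth in $z$, with $U(0,\cdot)\le A$. If $\partial_tU\le\half\Delta U+\varepsilon$ wherever $U>A$, then $U\le A+\varepsilon t$. Indeed, $(U-A-\varepsilon t)^+$ is a subsolution which vanishes at time zero.

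\subsection{Solutions of the hydrodynamic equation}

Solutions are preserved by diffusive scaling, and $|h(t,\cdot)-h_0|\le C\sqrt t$. Given a solution, put $v(t,z)=\int_{-\infty}^zh^+(t,y)\,dy$ and $v_0=v(0,\cdot)$. Integration of (\ref{eq:hplus}) gives
\begin{equation}\label{eq:v}
v(t,z)=P_tv_0(z)-\half\int_0^tP_{t-s}\1_{(\gamma_s,\infty)}(z)\,ds .
\end{equation}
That is, $\partial_tv=\half\partial_z^2v-\half\1\{v>0\}$ in the sense of distributions. Since $h(t,\cdot)\in\mathcal P$,
\begin{equation}\label{eq:vprop}
0\le\partial_z^2v\le1,\qquad-\half\le\partial_tv\le0,\qquad(h^+)^2\le2v\le((z-\gamma_t)^+)^2.
\end{equation}
Part (b) of the next lemma is Caffarelli's nondegeneracy estimate, see \cite{friedman}.

\begin{lemma}\label{lem:pde}
(a) There is at most one solution with a given initial profile.

(b) If $\ell>0$ and $v(t+\ell^2,z-\ell)>0$, then $v(t,z)>\ell^2/4$.
\end{lemma}

\no\textbf{Proof:} (a) For two solutions, $v-v'$ is bounded on bounded time intervals, vanishes at time zero, and is subcaloric where it is positive. So $v\le v'$. By symmetry $v=v'$, and hence $\gamma=\gamma'$. Then $h-h'$ is caloric off this curve and vanishes on it, so $h=h'$.

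(b) Let $(t_0,z_0)=(t+\ell^2,z-\ell)$. The function $v(s,y)-\frac14(y-z_0)^2-\frac14(t_0-s)$ is caloric on $\{v>0\}$. It is positive at $(t_0,z_0)$, and non-positive where $v=0$ and $s\le t_0$. Hence it is positive at some point of the bottom or the sides of $[t,t_0]\times[z_0-\ell,z_0+\ell]$. There $v>\ell^2/4$. On this box $v$ is largest at $(t,z)$. $\square$

\medskip
To compare with the lattice we mollify. Fix a smooth even probability density $\phi$ supported in $[-1,1]$, and let $\phi_\ell=\ell^{-1}\phi(\cdot/\ell)$ for $\ell\ge1$. Let $h_\ell$, $(h^+)_\ell$, $v_\ell$ and $\chi_\ell$ be the spatial convolutions of $h$, $h^+$, $v$ and $\1\{z>\gamma_t\}$ with $\phi_\ell$. Since $|\Delta g-g''|\le\|g''''\|_\infty$,
\begin{equation}\label{eq:moll}
\begin{aligned}
(\partial_t-\half\Delta)h_\ell&=-\half b_t\,\phi_\ell(z-\gamma_t)+O(\ell^{-3}),\\
(\partial_t-\half\Delta)v_\ell&=-\half\chi_\ell+O(\ell^{-2}).
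\end{aligned}
\end{equation}
The first line also holds for $(h^+)_\ell$, with $b=1$. We have $|h_\ell-h|\le\ell$ and $0\le v_\ell-v\le\ell^2/2$. Also $\chi_\ell=0$ for $z\le\gamma_t-\ell$, $\chi_\ell=1$ for $z\ge\gamma_t+\ell$, and $v_\ell\le\ell^2$ for $z\le\gamma_t+\ell$.

\subsection{The proof of Theorem \ref{th:lln}}

Every $h_0\in\mathcal P$ is a locally uniform limit of rescaled lattice interfaces, and uniqueness is known. It therefore suffices to show that every subsequence has a further subsequence along which $(h^N,X^N)$ converges almost surely to a solution.

By Lemma \ref{lem:noise} we may assume that, almost surely, $h_0^N\to h_0$ and the noise terms in (\ref{eq:duhc}), divided by $N$, tend to zero locally uniformly. Fix such a realization. The numbers $X_0^N$ are bounded. Along a further subsequence, $X^N$ converges to a non-decreasing $\gamma:(0,\infty)\to(-\infty,\infty]$ at its continuity points, and $\beta_{N^2s}$ converges weakly-$*$ to some $b_s\in[0,1]$. The time integrals in (\ref{eq:duhc}) are equicontinuous after rescaling. So $h^N$ converges locally uniformly to a continuous $h$ which satisfies (\ref{eq:h}) and (\ref{eq:hplus}), with $p_u(-\infty)=0$. In particular $h(t,\cdot)\in\mathcal P$.

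Since $h^N(t,X^N_t)=0$, the function $\gamma$ is finite and $h(t,\gamma_{t\pm})=0$ for $t>0$. On $(0,t]\times(\gamma_{t-},\infty)$ the function $h$ is caloric, non-negative, and positive for large $z$. By the strong maximum principle $h(t,z)>0$ for $z>\gamma_{t-}$. Hence $\gamma_{t+}=\gamma_{t-}=\max\{z:h(t,z)=0\}$.

Finally, let $\gamma_0=\max\{z:h_0(z)=0\}$. As $h_0(\gamma_{0+})=0$, we have $\gamma_{0+}\le\gamma_0$. If $\gamma_{0+}<z<\gamma_0$, then (\ref{eq:v}) gives $v(t,z)=-t/2+o(t)$ as $t\to0$, which is impossible. So $h$ is a solution. By uniqueness the last extraction was unnecessary. The convergence of $X^N$ is locally uniform on $(0,\infty)$ by monotonicity. $\square$

\section{The proof of the error bound}\label{sec:rate}

Here $X_0=\gamma_0=0$ and $V_0=v_0$ on $\Z$. We may assume that $T$ is large. Both $V_t(z)$ and $v(t,z)$ lie between $0$ and $(z^+)^2/2$. Since $v(t,z)\ge v_0(z)-t/2\ge z-(t+1)/2$, we have $\gamma_T\le(T+1)/2$. Also $\PP[X_T>T]\le e^{-cT}$, because $X$ jumps at rate at most $1/2$.

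Most of the work goes into the following estimate.

\begin{proposition}\label{prop:V}
Let $T^{1/3}\le r\le\sqrt T$ and $\Gamma=h^++r$. With probability at least $1-Ce^{-cr^3/T}$,
$$
|V_t(z)-v(t,z)|\le Cr\,\Gamma(t,z)\qquad\text{for all }t\le T\text{ and all integers }z\le2T.
$$
\end{proposition}

In Section \ref{sec:exp} we prove it when $r^3\ge8T\log T$, and in Section \ref{sec:log} we remove this restriction. Part (a) of Theorem \ref{th:rate} is deduced in Section \ref{sec:interface}, and parts (b) and (c) are proved in Section \ref{sec:lower}.

\subsection{An exponential estimate}\label{sec:exp}

\begin{lemma}\label{lem:exp}
Let $0<\theta\le T^{-1/2}$ and $x\ge1$. With probability at least $1-CT^4e^{-x}$, for all $t\le T$ and all integers $z\le4T$,
$$
|V_t(z)-v(t,z)|\le\theta T\,h^+(t,z)+\theta^2T^2+Cx/\theta .
$$
\end{lemma}

\no\textbf{Proof:} Let $\vartheta=\pm\theta$ and $\ell=\theta^{-1/2}$. Put
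$$
\bar v(t,z)=v_\ell(t,z+\vartheta t),\qquad D=V-\bar v,\qquad Z=e^{\vartheta D}.
$$
Write $d=D(z+1)-D(z)$ and $\Psi(y)=e^y-1-y\ge0$. We have $\Psi(y)\le y^2$ for $|y|\le1$. The jump rate of $V(z)$ is at most $H^+(z)\le V(z+1)-V(z)\le d+\partial_z\bar v+1$. Therefore
$$
\cL Z\le Z\big[\vartheta\cL V+\theta^2(d+\partial_z\bar v+1)\big],\qquad
\Delta Z\ge Z\big[\vartheta\Delta D+\Psi(\vartheta d)\big].
$$
For $s\ge-1$ we have $\sup_y\{sy-\Psi(y)\}=(1+s)\log(1+s)-s\le s^2$. Taking $s=2\vartheta$ gives $\theta^2d-\half\Psi(\vartheta d)\le2\theta^2$. The drift in $\bar v$ contributes $-\theta^2\partial_z\bar v\,Z$ to $\partial_tZ$, and this cancels the term $\theta^2\partial_z\bar v\,Z$ above. By (\ref{eq:genV}) and (\ref{eq:moll}),
$$
(\partial_t+\cL-\half\Delta)Z\le Z\Big[\frac\vartheta2\big\{\chi_\ell(t,z+\vartheta t)-a(z-X)\big\}+C\theta^2\Big].
$$
If $\vartheta>0$, the first term in the bracket can be positive only when $V(z)=0$, and then $Z\le1$. If $\vartheta<0$, it can be positive only when $\chi_\ell<1$, and then $\bar v\le\ell^2$ and $Z\le e$. Hence $u=\EE[Z]$ satisfies
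$$
\partial_tu\le\half\Delta u+C\theta^2u+C\theta,\qquad u(0,\cdot)\le e.
$$
The function $u$ grows at most exponentially in $z$, since $|V_t(z)-V_0(z)|$ is bounded by the number of rings at $1,\dots,z$, and $\bar v-v_0$ grows at most linearly. As $\theta^2T\le1$, it follows that $u\le CT$ on $[0,T]\times\Z$.

Apply Markov's inequality for both signs, at the times in $T^{-1}\Z\cap[0,T]$ and at the sites $1\le z\le4T$. Outside an event of probability $CT^4e^{-x}$ we get
$$
v(t,z-\theta T)-Cx/\theta\le V_t(z)\le v(t,z+\theta T)+Cx/\theta .
$$
The number of rings at these sites between two consecutive times exceeds $x$ with probability at most $Ce^{-x}$. So the inequalities extend to all $t\le T$. We conclude by Taylor's formula and (\ref{eq:vprop}). $\square$

\medskip
If $r^3\ge8T\log T$, Proposition \ref{prop:V} follows by taking $\theta=r/T$ and $x=r^3/T$.

\subsection{Removal of the logarithm}\label{sec:log}

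Now let $T\le r^3\le8T\log T$. Events of probability $O(1/T)$ may be discarded. We shall approximate $V-v$ by a stochastic convolution which is damped behind the free boundary.

Let $\mathcal D=\{(s,y):y\le\gamma_s-r\}$. From a point $(t,z)$ run the space-time path $(t-u,z+S_u)$, $0\le u\le t$. Kill it at rate $r^{-2}$ while it is in $\mathcal D$, and at once when $z+S_u\le0$. Let $\tau$ be the killing time, and put
$$
R_{s,t}g(z)=\bE\big[g(z+S_{t-s});\,\tau>t-s\big],\qquad
\psi_{t,z}(s,y)=R_{s,t}[a(\cdot-y)](z).
$$
Then $0\le\psi\le1$. Using the same walk and the same killing clock for all starting points, we see that $\psi_{t,z}$ is non-decreasing in $z$. For $I=(s,t]$ define
$$
W_I(z)=\int_I\sum_y\psi_{t,z}(u,y)\,d\tilde m_u(y),\qquad W_t=W_{(0,t]}.
$$
These vanish for $z\le0$, and $W_{(s,t']}=R_{t,t'}W_{(s,t]}+W_{(t,t']}$ for $s<t<t'$. For $z\ge1$ the process $W_t(z)$ has the same martingale part as $V_t(z)$, and its drift is $\half\Delta W-r^{-2}\1_{\mathcal D}W$.

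\medskip
\no\textbf{Claim 1:} $R_{s,t}\Gamma(s,\cdot)\le C\,\Gamma(t,\cdot)$ for $s\le t\le T$.

\no\textbf{Proof of Claim 1:} Let $g(t,z)=(h^+)_r(t,z+2r)+C_1r+C_1tr^{-3}$. The source $\phi_r(z+2r-\gamma_t)$ in (\ref{eq:moll}) is $O(1/r)$ and is supported in $\mathcal D$. So $(\partial_t-\half\Delta+r^{-2}\1_{\mathcal D})g\ge0$ if $C_1$ is large, and therefore $R_{s,t}g(s,\cdot)\le g(t,\cdot)$. Finally $\Gamma\le g\le C\Gamma$. $\square$

\medskip
Write $\nabla g(y)=\half(g(y+1)-g(y-1))$ and put
$$
\Lambda^V_I(z)=\int_I\sum_y\psi_{t,z}(u,y)\Delta V_u(y)\,du=\int_IR_{u,t}\nabla V_u(z)\,du .
$$
By (\ref{eq:genV}) and the monotonicity of $\psi$, the martingale which defines $W_I(z)-W_I(z')$ has bracket at most $|\Lambda_I^V(z)-\Lambda_I^V(z')|$. Let $\Lambda_I$ be defined like $\Lambda_I^V$, with $v$ in place of $V$. It is deterministic and non-decreasing, it vanishes at $0$, and $\Lambda_I\le C|I|\,\Gamma(t,\cdot)$ by Claim 1.

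\medskip
\no\textbf{Claim 2:} On an event $G$ of probability $1-O(1/T)$, for all $I=(s,t]\subset[0,T]$ and $0\le z\le3T$,
$$
|\Lambda_I^V(z)-\Lambda_I(z)|\le T^{12/13}\,\Gamma(t,z).
$$

\no\textbf{Proof of Claim 2:} Let $G$ be the event of Lemma \ref{lem:exp} with $\theta=T^{-3/4}$ and $x=\log^2T$. On $G$,
$$
|V-v|\le CT^{1/4}(h^++\sqrt T)\log^2T\qquad\text{at all sites up to }4T.
$$
Put $E(t',y)=\int_s^{t'}Q_{t'-u}\nabla(V_u-v(u,\cdot))(y)\,du$. The identity $q_u(x-1)-q_u(x+1)=2xq_u(x)/u$ gives
$$
Q_u\nabla g(y)=u^{-1}\bE[S_u\,g(y+S_u)].
$$
We also have $h^+(u,y+x)\le h^+(t',y)+|x|+C\sqrt T$. For $y\le3T$, the sites beyond $4T$ contribute $O(e^{-cT})$ to $E(t',y)$. Hence
$$
|E(t',y)|\le CT^{3/4}\big(h^+(t',y)+\sqrt T\big)\log^2T .
$$
By the strong Markov property,
$$
\Lambda_I^V(z)-\Lambda_I(z)=E(t,z)-\bE\big[E(t-\tau,z+S_\tau);\,\tau<|I|\big].
$$
At the killing point $h^+=0$ and the position is at most $T$. Since $h^++\sqrt T\le\Gamma\sqrt T/r$, the difference is at most $CT^{11/12}\,\Gamma(t,z)\log^2T$. $\square$

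\medskip
\no\textbf{Claim 3:} With probability at least $1-Ce^{-cr^3/T}$, we have $|W_t(z)|\le\half r\,\Gamma(t,z)$ for all $t\le T$ and $z\le2T$.

\no\textbf{Proof of Claim 3:} Let $p=c_0r^3/T$, where $c_0\le1$ is a small constant to be chosen. We may assume that $p\ge100$, since otherwise the claim is void for large $C$. Note that $p\le8\log T$.

We first chain in space. Fix $I=(s,t]$ and $k\ge r$, and let
$$
J_k=\{z\in\Z:0\le z\le3T,\ \Gamma(t,z)\le k\}.
$$
By Claim 2 and (\ref{eq:freed}), for $z,z'\in J_k$,
$$
\big\|\1_G(W_I(z)-W_I(z'))\big\|_p\le C\sqrt p\,\big(|\Lambda_I(z)-\Lambda_I(z')|+T^{12/13}k\big)^{1/2}.
$$
For $2^n\le T$, cut the range $[0,C|I|k]$ of $\Lambda_I$ into $2^n$ equal parts. Let $\pi_n(z)$ be the least point of $J_k$ whose value lies in the same part as $\Lambda_I(z)$. Then $\pi_0(z)=0$. There are at most $2^n$ pairs $(\pi_{n-1}(z),\pi_n(z))$, and on each of them $\Lambda_I$ varies by at most $C|I|k2^{-n}$. At most $3T+1$ further pairs join the last $\pi_n(z)$ to $z$. The $L^p$ norm of a maximum of $n$ variables is at most $n^{1/p}$ times the largest of their norms. Thus
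$$
\big\|\1_G\max_{J_k}|W_I|\big\|_p\le C\sqrt{pk}\,\big(|I|^{1/2}+T^{6/13+1/p}\log T\big).
$$
Let $Z_I=\max_{0\le z\le3T}|W_I(z)|/\Gamma(t,z)$. Dividing by $k/2$ and summing over $k=r,2r,4r,\dots$, we obtain
$$
\|\1_GZ_I\|_p\le C\sqrt{p/r}\,\big(|I|^{1/2}+T^{6/13+1/p}\log T\big).
$$

Next we chain in time. Let $\mathcal I_n$ be the partition of $(0,T]$ into $2^n$ equal intervals, for $0\le n\le n_*$, where $T^2\le2^{n_*}<2T^2$. Put $Z_*=\sum_n\max_{I\in\mathcal I_n}Z_I$. Since $6/13+3/100<1/2$,
\begin{equation}\label{eq:Zstar}
\|\1_GZ_*\|_p\le C\sqrt{p/r}\sum_{n\le n_*}2^{n/p}\big(\sqrt{T2^{-n}}+T^{6/13+1/p}\log T\big)\le C\sqrt{pT/r}=C\sqrt{c_0}\,r .
\end{equation}
Every $(0,t]$ is a disjoint union of at most one interval from each $\mathcal I_n$, followed by a piece $(t',t]$ of an interval of $\mathcal I_{n_*}$. By Claim 1, for $z\le2T$,
$$
|W_t(z)|\le CZ_*\Gamma(t,z)+C\sum_{n}\sum_{I\in\mathcal I_n}\sum_{y>3T}e^{-cy}|W_I(y)|+|W_{(t',t]}(z)|.
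$$
The middle term has expectation $O(e^{-cT})$, because $\EE[W_I(y)^2]\le\EE[\Lambda_I^V(y)]\le CT(y+T)$. For the last term, note that $\psi_{t,z}(u,y)\le\min(1,2e^{z-y})$ when $t-u\le1$. So this term is at most
$$
\sum_{y\ge1}\min(1,2e^{2T-y})\big(\Pi(y)+T^{-1}\big),
$$
where $\Pi(y)$ counts the rings at $y$ in the relevant interval of $\mathcal I_{n_*}$. This sum has a bounded exponential moment. Hence, outside an event of probability $O(1/T)$, the last two terms together are at most $\log^2T$ for all $t$ and $z$. By (\ref{eq:Zstar}) and Markov's inequality, $\1_GZ_*\le C\sqrt{c_0}\,r$ with probability at least $1-e^{-p}$. The claim follows if $c_0$ is small. $\square$

\medskip
\no\textbf{Proof of Proposition \ref{prop:V}:} Suppose that $X_T\le T$ and that the event of Claim 3 holds. Then $|W|\le r^2/2$ on $\mathcal D$. The function $d=V-v_r-W$ is absolutely continuous in time and of polynomial growth in space. It satisfies $|d|\le r^2$ for $t=0$ and for $z\le0$. For $z\ge1$,
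$$
(\partial_t-\half\Delta)d=\half\big(\chi_r-a(z-X_t)\big)+r^{-2}\1_{\mathcal D}W+O(r^{-2}).
$$
If $z>X_t$, the right side is at most $Cr^{-2}$, because $\chi_r=0$ on $\mathcal D$. If $z\le X_t$, then $V=0$, and (\ref{eq:vprop}) gives
$$
d\le-\half(h^+)^2+\half r(h^++r)\le r^2 .
$$
By the maximum principle $d\le r^2+CT/r^2\le Cr^2$. If $z\ge\gamma_t+r$, the right side is at least $-Cr^{-2}$, while for $z<\gamma_t+r$ we have $d\ge-r^2-|W|\ge-2r^2$. So $d\ge-Cr^2$ as well. Thus $|V-v|\le|W|+Cr^2\le Cr\Gamma$ for $z\le2T$. $\square$

\subsection{From the obstacle problem to the interface}\label{sec:interface}

It is enough to prove Theorem \ref{th:rate}(a) for $T^{1/3}\le r\le\sqrt T$, with $Cr$ in place of $r$ in the event. Suppose that the event of Proposition \ref{prop:V} holds, that $X_T\le T$, and that $|M|\le r$ on $[0,T]\times[-2T,2T]$. By Lemma \ref{lem:noise} this has probability at least $1-Ce^{-cr^3/T}$. Using $(h^+)^2\le2v$, we find a constant $A\ge1$ such that, for $t\le T$,
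\begin{equation}\label{eq:two}
v(t,X_t)\le Ar^2,\qquad V_t(z)\le Ar^2\ \text{ for all integers }z\le\gamma_t+r .
\end{equation}
In particular $h(t,X_t)\le\sqrt{2A}\,r$, and $H_t(z)\le\sqrt{2A}\,r$ for those $z$.

Let $U=H-M-h_r$. It is bounded, $|U(0,\cdot)|\le r$, and
$$
(\partial_t-\half\Delta)U=\half b_t\,\phi_r(z-\gamma_t)-\half\beta_t\1\{z=X_t\}+O(r^{-3}).
$$
The positive source lies in $|z-\gamma_t|\le r$, where $U\le Cr$. The negative source lies at $z=X_t$, where $U\ge-Cr$. The maximum principle gives $|U|\le Cr$, and so $\mathcal E_T\le Cr$.

We turn to the triple point. By (\ref{eq:two}) and Lemma \ref{lem:pde}(b),
$$
X_t\le\gamma_{t+4Ar^2}+2\sqrt A\,r .
$$
For the opposite bound, fix an integer $0\le n\le T-8Ar^2$. Let $z_1=\lfloor\gamma_n\rfloor$ and $\ell=\lceil2\sqrt{2A}\,r\rceil$, and let $\bar V$ be the average of $V(z)$ over $z_1-\ell\le z<z_1$. On $[n,T]$ we have $0\le\bar V\le Ar^2$ and $H^+(z_1)\le\ell/2$. As long as $X<z_1-\ell$, (\ref{eq:genV}) gives
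$$
\cL\bar V\le\frac{H^+(z_1)}{2\ell}-\frac12\le-\frac14 .
$$
So if $X_{n+8Ar^2}<z_1-\ell$, the martingale part of $\bar V$ increases by at least $Ar^2$ over $[n,n+8Ar^2]$, while its bracket increases by at most $Cr^3$. By (\ref{eq:freed}) this has probability at most $2e^{-cr}$. The sum over $n$ is at most $Ce^{-c'r^3/T}$. Since $X$ and $\gamma$ are non-decreasing, outside this event $X_t\ge\gamma_{(t-Cr^2)^+}-Cr$ for all $t\le T$. This proves (a). $\square$

\subsection{The lower bound}\label{sec:lower}

Let $k=\lceil2r\rceil+1$. Consider first the particles $x_0=0,x_1,\dots,x_{k-1}$ alone. The gaps $\eta_i=x_i-x_{i-1}-1$, $1\le i<k$, form a line of queues. Each non-empty queue sends a customer to either side at rate $1/2$. Customers enter queue $k-1$ at rate $1/2$, and they leave the network at both ends. Those who leave from queue $1$ are the jumps of $X$.

We use the theorem of Jackson and Burke \cite[Section 2.4]{kelly}. If the loads given by the traffic equations of an open network are less than one, then the product of the geometric laws with these ratios is stationary. In equilibrium, the customers who leave the network from a given queue form a Poisson process. Here the loads are $i/k$. So if the $\eta_i$ are independent with $\PP[\eta_i\ge n]=(i/k)^n$, then $X_T$ is Poisson with mean $z_*=T/(2k)$. For $r\le c\sqrt T$, Stirling's formula gives
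\begin{equation}\label{eq:poi}
\PP[X_T\ge z_*+12k]\ge ce^{-Ck^3/T}.
\end{equation}

Each $(k-i)\eta_i/k$ is stochastically dominated by a standard exponential variable. Hence
\begin{equation}\label{eq:mass}
\sum_{i=0}^{k-1}(x_i+\half)=\frac{k^2}2+\sum_{i=1}^{k-1}(k-i)\eta_i\le5k^2
\end{equation}
with probability at least $1-2^ke^{-2k}\ge1-e^{-k}$. If $r/\sqrt T$ is small enough, $e^{-k}$ is less than half of the right side of (\ref{eq:poi}). So there is a deterministic configuration which satisfies (\ref{eq:mass}) and from which (\ref{eq:poi}) holds with a smaller $c$. Complete it by $x_i=i$ for $i<0$ and $x_i=L+i-k$ for $i\ge k$. The particles with negative labels do not affect $X$. For $L$ large, (\ref{eq:poi}) remains true after halving $c$ again.

We now locate the solution. By (\ref{eq:mass}) and (\ref{eq:vprop}),
$$
v(T,z)\ge v_0(z)-T/2\ge k(z-z_*)-5k^2 .
$$
Let $\varphi(z)=kz-k^2(1-e^{-z/k})$ for $z\ge0$, and $\varphi(z)=0$ for $z<0$. The travelling wave $\varphi(z+k-t/(2k))$ solves the same obstacle problem as $v$, and $\varphi(z+k)\ge kz^+$. With $g_L(z)=\half((z-L)^+)^2$ we have $v_0\le kz^++g_L$. By comparison, as in Lemma \ref{lem:pde}(a),
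$$
v(T,z_*)\le\varphi(k)+P_Tg_L(z_*)\le k^2
$$
for $L$ large. Convexity of $v(T,\cdot)$ gives $h(T,z_*+12k)\ge(7k^2-k^2)/(12k)=k/2>r$. On the event in (\ref{eq:poi}) we have $H_T(z_*+12k)\le0$. Since $z_*+12k\le T$, this proves (b).

The lower bound in (c) is (b) with $r=T^{1/3}$. For the upper bound, integrate (a) over $r\le\sqrt T$. On the event $\mathcal E_T>\sqrt T$, use $\mathcal E_T\le3T+X_T$ and the Cauchy--Schwarz inequality. $\square$

\section{Fluctuations}\label{sec:clt}

We assume (F1) and (F2), fix $T$, and write $\epsilon=N^{-1/2}$. Constants may now depend on $h_0$ and $T$.

\subsection{Convergence of the noise}

Define $\Xi^N$ and $\widetilde\Xi^N$ by
\begin{align}
h^N(t,z)&=P_th_0(z)-\half\int_0^tp_{t-s}(z-X^N_s)\beta_{N^2s}\,ds+\epsilon\,\Xi^N(t,z),\label{eq:XiN}\\
(h^N)^+(t,z)&=P_th_0^+(z)-\half\int_0^tp_{t-s}(z-X^N_s)\,ds+\epsilon\,\widetilde\Xi^N(t,z).\label{eq:tXiN}
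\end{align}

\begin{lemma}\label{lem:Xi}
The pair $(\Xi^N,\widetilde\Xi^N)$ converges in law to $(\Xi,\widetilde\Xi)$, locally uniformly on $\R_+\times\R$.
\end{lemma}

\no\textbf{Proof:} By (\ref{eq:duhc}),
$$
\Xi^N(t,z)=P_t\zeta^N(z)+\epsilon M_{N^2t}(\lfloor Nz\rfloor)+O(\epsilon\log N).
$$
The same holds for $\widetilde\Xi^N$ with $\zeta^N\1_{\R_+}$ and $\widetilde M$. By Lemma \ref{lem:noise} it suffices to identify the finite dimensional limits of the noise. We may do this for deterministic initial data converging to $h_0$. The limit will depend only on $h_0$, which gives the independence from $\zeta$.

We first find the limit of the jump rates. Fix $\varphi\in C_c^\infty((0,\infty)\times\R)$ and write
$$
[F]=N^{-3}\int\sum_z\varphi(s/N^2,z/N)F_s(z)\,ds .
$$
For $1\le\ell\le\delta N$, let $g(z)=H(z+\ell)-H(z)$ and $e_\ell(z)=(\xi(z+\ell)-\xi(z))^2$. By (\ref{eq:gen}),
\begin{align*}
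(\cL-\half\Delta)g^2(z)={}&j(z)+j(z+\ell)-\half\big(e_\ell(z)+e_\ell(z-1)\big)\\
&+O(\ell)\,\1\{X\in\{z,z+\ell\}\}.
\end{align*}
As $0\le g\le\ell$, summation by parts gives $[\Delta g^2]=O(\delta^2)$. By Dynkin's formula, $[\cL g^2]$ is $O(\delta^2)$ plus a martingale term of variance $O(1/N)$. The last term above contributes $O(\delta)$, and so does the shift of $j$ by $\ell$. Hence
$$
\EE\big|2[j]-[e_\ell]\big|\le C(\delta+\epsilon).
$$
The average of $e_\ell$ over $\ell\le\delta N$ is $\xi+\bar\xi-2\xi\bar\xi$, where $\bar\xi(z)$ is the average of $\xi$ over the next $\lfloor\delta N\rfloor$ sites. By Theorem \ref{th:lln}, after rescaling, $\xi$ converges weakly to $\rho$, and $\bar\xi$ converges locally uniformly to $(h(s,z+\delta)-h(s,z))/\delta$. Letting $N\to\infty$ and then $\delta\to0$, we obtain $[j]\to\iint\varphi\,\rho(1-\rho)$ in probability. Since $j$ is bounded, this extends to weights which converge in $L^1$.

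A finite linear combination of values of $\epsilon M$ and $\epsilon\widetilde M$ is the final value of a martingale with jumps $O(\epsilon)$. The kernels $Nq_{N^2u}(\lfloor Nz\rfloor-\lfloor Ny\rfloor)$ converge to $p_u(z-y)$ in $L^2((0,T)\times\R)$, since they converge pointwise and their norms converge. Also $X^N\to\gamma$. So the bracket converges in probability, at each time, to that of the corresponding integral against $\mathbb W$. Martingales with vanishing jumps, whose brackets converge to a continuous deterministic function, converge to the Gaussian martingale with that bracket \cite[Theorem VIII.3.33]{js}. $\square$

\medskip
By Skorohod's representation we may assume from now on that $\Xi^N$, $\widetilde\Xi^N$ and $X^N$ converge almost surely. The convergence $X^N\to\gamma$ is uniform on $[0,T]$, because $X^N_0=\gamma_0=0$. The rest of the proof is deterministic.

\subsection{The free boundary}

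By (F1), $h_0(z)\ge cz$ on each bounded interval $[0,R]$. Since $0=v(t,\gamma_t)\ge v_0(\gamma_t)-t/2$, we have $\gamma_t\le C\sqrt t$ on bounded time intervals. For a path $x$ put
$$
\Theta[x](t)=P_th_0^+(x_t)-\half\int_0^tp_{t-s}\big((x_t-x_s)^+\big)\,ds .
$$
By (\ref{eq:hplus}), $\Theta[\gamma]=0$.

\begin{lemma}\label{lem:stab}
Given $A$ and $R$, there is a $C$ with the following property. If $x:[0,T]\to[0,R]$ is right continuous with $x_0=0$, and $\bar x$ is continuous with $|\bar x_t|\le A\sqrt t$, then for $t\le T$
$$
\sup_{s\le t}|x_s-\bar x_s|\le C\sup_{0<s\le t}\big|\Theta[x](s)-\Theta[\bar x](s)\big| .
$$
\end{lemma}

\no\textbf{Proof:} We first show that, for $0<t\le T$, $|z|\le A\sqrt t$ and $z'\in[0,R]\setminus\{z\}$,
\begin{equation}\label{eq:slope}
\frac{P_th_0^+(z')-P_th_0^+(z)}{z'-z}\ge c .
\end{equation}
Let $A'\ge A$. For $|y|\le A'\sqrt t$,
$$
\partial_zP_th_0^+(y)\ge h_0(\sqrt t)\min_{0\le x\le\sqrt t}p_t(y-x)\ge c(A').
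$$
This settles the case $z'\le A'\sqrt t$. If $z'>A'\sqrt t$, then $P_th_0^+(z')\ge\half h_0(z')\ge c_1z'$. For $A'$ large, $P_th_0^+(z)\le(A+1)\sqrt t\le c_1z'/2$. As $z'-z\le2z'$, (\ref{eq:slope}) follows.

Now let $0<\eta<\sup_{s\le t}|x_s-\bar x_s|$, and let $\sigma>0$ be the first time at which $|x-\bar x|\ge\eta$. Suppose that $x_\sigma-\bar x_\sigma\ge\eta$. Then $x_\sigma-x_s\ge\bar x_\sigma-\bar x_s$ for all $s\le\sigma$. Since $y\mapsto p_u(y^+)$ is non-increasing,
$$
\Theta[x](\sigma)-\Theta[\bar x](\sigma)\ge P_\sigma h_0^+(x_\sigma)-P_\sigma h_0^+(\bar x_\sigma)\ge c\eta .
$$
If $x_\sigma-\bar x_\sigma\le-\eta$, all the inequalities are reversed and the bound is $-c\eta$. $\square$

\medskip
Let $\alpha_t=\partial_zP_th_0^+(\gamma_t)$. By (\ref{eq:slope}), $\alpha_t\ge c$ on $(0,T]$.

\begin{lemma}\label{lem:reg}
For $0\le s<t\le T$,
$$
0\le K(t,s)\le\frac{C}{\sqrt{t(t-s)}},\qquad\int_0^tK(t,s)\,ds=1-2\alpha_t .
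$$
As $\delta\downarrow0$, the functions $\rho(t,\gamma_t\pm\delta)$ converge locally uniformly in $t>0$ to continuous limits $\rho_\pm(t)$.
\end{lemma}

\no\textbf{Proof:} For $\mu\in[1,2]$, the curve $\gamma^\mu_t=\mu^{-1}\gamma_{\mu^2t}$ is the free boundary for the profile $\mu^{-1}h_0(\mu z)$. This profile differs from $h_0$ by at most $2(\mu-1)|z|$. So $|\Theta[\gamma^\mu](s)|\le C(\mu-1)\sqrt s$, and Lemma \ref{lem:stab} gives $|\gamma_t^\mu-\gamma_t|\le C(\mu-1)\sqrt t$. It follows that
$$
0\le\gamma_t-\gamma_s\le C(\sqrt t-\sqrt s)\le C(t-s)/\sqrt t .
$$
This gives the bound on $K$.

Let $I_b(t,\delta)=\int_0^tp'_{t-s}(\gamma_t-\gamma_s+\delta)\,b_s\,ds$. By (\ref{eq:h}),
$$
\rho(t,\gamma_t+\delta)=\partial_zP_th_0(\gamma_t+\delta)-\half I_b(t,\delta)\qquad\text{for }\delta\ne0 .
$$
By (\ref{eq:hplus}) the same formula, with $h_0^+$ and $b=1$, gives $\partial_zh^+$. We use $|p_u'(y\pm\delta)-p_u'(\pm\delta)|\le Cyu^{-3/2}$ with $y=\gamma_t-\gamma_s$ and $u=t-s$. Dominated convergence shows that, locally uniformly in $t>0$,
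$$
I_b(t,\pm\delta)\pm\int_0^tp'_{t-s}(-\delta)\,b_s\,ds\ \longrightarrow\ -\int_0^tK(t,s)\,b_s\,ds\qquad\text{as }\delta\downarrow0 .
$$
The limit is continuous in $t>0$. Also $\int_0^tp_u'(-\delta)\,du\to1$.

Take $b=1$. Since $\partial_zh^+=0$ to the left of $\gamma$, we get $0=\alpha_t-\half(1-\int_0^tK\,ds)$. To the right we get $\rho_+=\alpha_t+\half(1+\int_0^tK\,ds)=1$. For the $b$ of (\ref{eq:h}), adding the two signs shows that $\rho(t,\gamma_t+\delta)+\rho(t,\gamma_t-\delta)$ converges locally uniformly to a continuous function. This gives $\rho_-$. $\square$

\subsection{The triple point}

By Lemma \ref{lem:reg}, the operator $Ky(t)=\int_0^tK(t,s)y_s\,ds$ is a strict contraction on the continuous functions on $[0,T]$ which vanish at $0$. Since $\widetilde\Xi(0,0)=0$, equation (\ref{eq:Y}) has a unique solution $Y$ in this space.

Let $y\in C^1[0,T]$ with $y_0=0$. We have $|\partial_z^2P_th_0^+|\le Ct^{-1/2}$, and the derivative of $x\mapsto p_u(x^+)$ is Lipschitz with constant $Cu^{-3/2}$. Taylor's formula and Lemma \ref{lem:reg} give, uniformly on $(0,T]$,
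\begin{align*}
\Theta[\gamma+\epsilon y](t)&=\epsilon\alpha_ty_t+\frac\epsilon2\int_0^tK(t,s)(y_t-y_s)\,ds+O(\epsilon^2)\\
&=\frac\epsilon2\,(y-Ky)(t)+O(\epsilon^2).
\end{align*}
Now evaluate (\ref{eq:tXiN}) at $z=X^N_t$, where $h^N$ vanishes. Since $X^N$ is non-decreasing,
$$
\epsilon^{-1}\Theta[X^N](t)=-\widetilde\Xi^N(t,X^N_t)\ \longrightarrow\ -\widetilde\Xi(t,\gamma_t)=\half(Y-KY)(t),
$$
uniformly in $t$. Let $Y^N=\epsilon^{-1}(X^N-\gamma)$. Apply Lemma \ref{lem:stab} to $x=X^N$ and $\bar x=\gamma+\epsilon y$. For $N$ large this is possible with $A$ and $R$ independent of $y$. We obtain
$$
\limsup_{N\to\infty}\|Y^N-y\|_\infty\le C\|Y-y\|_\infty .
$$
Letting $y\to Y$ shows that $Y^N\to Y$ uniformly on $[0,T]$.

\subsection{From the triple point to the interface}

Fix a side $\pm$ of $\gamma$, and a number $A>\|Y\|_\infty+1$. Complete the graph of $X^N$ by the segments which correspond to its jumps, and let $O_N$ be the region on the chosen side of it. Put
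$$
u^N(t,z)=\epsilon^{-1}\big\{h^N(t,z)-h(t,z\pm\epsilon A)\big\}-\Xi^N(t,z).
$$
For $N$ large the shift moves $O_N$ to the same side of $\gamma$. By (\ref{eq:h}) and (\ref{eq:XiN}), $u^N$ is therefore bounded, continuous and caloric in $O_N$.

On the completed graph, $|h^N|\le\epsilon^2$ and $z=\gamma_s+\epsilon Y^N_s+O(\epsilon^2)$ at time $s$. So the boundary values of $u^N$ are bounded uniformly in $N$. By Lemma \ref{lem:reg} they converge, locally uniformly in $s>0$, to
$$
-\Xi(s,\gamma_s)-\rho_\pm(s)(Y_s\pm A).
$$
The initial values $-\epsilon^{-1}\{h_0(z\pm\epsilon A)-h_0(z)\}$ are bounded by $A$, and they converge almost everywhere to $\mp Ah_0'$.

Represent $u^N(t,z)$ through the exit of the path $(t-u,z+B_u)$ from $O_N$. The curve $\gamma$ is locally Lipschitz on $(0,T]$, so almost surely the path crosses it immediately after hitting it. Hence the exit times converge almost surely to $\tau\wedge t$. By dominated convergence,
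\begin{align*}
u^N(t,z)\ \longrightarrow\ &-\bE\big[\Xi(t-\tau,\gamma_{t-\tau})+\rho_\pm(t-\tau)Y_{t-\tau};\,\tau<t\big]\\
&\mp A\Big\{\bE\big[\rho_\pm(t-\tau);\,\tau<t\big]+\bE\big[h_0'(z+B_t);\,\tau\ge t\big]\Big\}.
\end{align*}
The expression in braces equals $\rho(t,z)$. To see this, apply the same representation to $\pm\delta^{-1}\{h(t,z\pm\delta)-h(t,z)\}$ and let $\delta\downarrow0$. The convergence of $u^N$ is locally uniform, since uniformly bounded caloric functions are locally equicontinuous.

Finally, $\epsilon^{-1}\{h(t,z\pm\epsilon A)-h(t,z)\}\to\pm A\rho(t,z)$ locally uniformly off $\gamma$. Adding this and $\Xi^N$ to $u^N$, we find that $\epsilon^{-1}(h^N-h)\to\mathcal U$, as defined in (\ref{eq:U}). This completes the proof of Theorem \ref{th:clt}. $\square$

\end{document}
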